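\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1.}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Bounded operators on Janson-Sobolev spaces]{Bounded operators on Janson-Sobolev and Janson-Sobolev-Hardy spaces}
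\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazaniecki and Lechner reduced every bounded diagonal operator on a Janson-Sobolev or Janson-Sobolev-Hardy space $Z_V$ to a combination of canonical projections. We remove the assumption that the operator is diagonal. For every bounded operator $T$ on $Z_V$, the averaged block diagonal of $T$ induces a bounded Janson operator which almost projectionally factors through $T$. The constant is $1$, except for Janson-Sobolev spaces over $L^\infty$, where we obtain $1^+$. We also determine all bounded Janson operators, for every $V$ and every rearrangement invariant norm. It follows that every $Z_V$ has the diagonal primary factorization property and is a finite direct sum of spaces with the primary factorization property. Over $L^1$, any finite number of summands may be needed.
\end{abstract}

\maketitle
\tableofcontents

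\section{Introduction}

Sobolev martingales were introduced by R.~Ayoush, D.~Stolyarov and M.~Wojciechowski~\cite{ASW}, following S.~Janson~\cite{J}, as a discrete model for $W^{1,1}$. They are vector valued martingales on the $q$-adic tree whose increments at each vertex belong to a fixed space $V$ of matrices. K.~Kazaniecki and R.~Lechner~\cite{KL} measured these martingales, or their square functions, in an arbitrary rearrangement invariant space $X$. They called the resulting Banach spaces $Z_V$ \emph{Janson-Sobolev} and \emph{Janson-Sobolev-Hardy spaces}.

This class contains $L^1$, $H^1$ and $L^1\oplus H^1$. It also contains the span of the even Haar levels in $L^1$, which T.~Speckhofer~\cite{Sp} recently showed is not isomorphic to $L^1$. J.~Pham~\cite{Ph} has proved that a Janson-Sobolev space over $L^1$ has the Dunford-Pettis property exactly when $V$ is spanned by matrices of rank one.

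A Banach space $E$ is \emph{primary} if, whenever it is split into two complemented subspaces, one of them is isomorphic to $E$. It has the \emph{primary factorization property} if, for each bounded operator $T$ on $E$, the identity factors through $T$ or through $\Id-T$. If this is only required of the operators that are diagonal in some fixed Schauder basis, one speaks of the \emph{diagonal primary factorization property}.

The main theorem of~\cite{KL} reduces every bounded diagonal operator on $Z_V$ to one whose entries are the same at all vertices of the tree. From this, the diagonal primary factorization property is deduced there for $X=L^1$ and for the spaces with the so-called Property~I. For operators that are not diagonal, the closest result is that of R.~Lechner and T.~Speckhofer~\cite{LS}. They treat the scalar dyadic case, in which there is no constraint, assuming that the Rademacher sequence is weakly null.

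We extend the main theorem of~\cite{KL} to all bounded operators, with no assumption on $V$ or $X$, and we list the operators to which the reduction leads. This splits every $Z_V$ into finitely many spaces with the primary factorization property. One special case is that the span of the even Haar levels in $L^1$ is primary. The precise statements are in Section~\ref{sec:main}, after the notation has been fixed.

\section{Preliminaries}

\subsection{Janson-Sobolev and Janson-Sobolev-Hardy spaces}

Fix $q\ge2$. Let $\cA_n$ be the set of $q$-adic intervals of length $q^{-n}$ in $[0,1)$, called \emph{atoms}, and let $\cA=\bigcup_n\cA_n$. We write $\cF_n$ for the algebra generated by $\cA_n$ and $\E_n$ for the conditional expectation. The successors of $P\in\cA_n$ are $P^1,\dots,P^q$, and the digit $x_{n+1}$ equals $i$ on $P^i$. \emph{Step} sets and functions are those measurable with respect to some $\cF_n$. A \emph{collection} $\cC$ is a finite set of disjoint atoms, and $\cC^*$ is its union. Both Lebesgue measure and Euclidean length are denoted by $|\cdot|$.

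Let $\R_0^{l\times q}$ be the space of matrices $v$ whose columns $v_1,\dots,v_q\in\R^l$ sum to zero, with the scalar product $\ip uv=q^{-1}\sum_i\ip{u_i}{v_i}$. Thus $|v_i|\le\sqrt q\|v\|$. Put $\varphi_P(v)=\sum_iv_i\one_{P^i}$. Let $V\subset\R_0^{l\times q}$ be a subspace of dimension $r\ge1$. A \emph{finite $V$-martingale} is a finite sum $f=\sum_P\varphi_P(f_P)$ with coefficients $f_P\in V$. For signs $\theta=(\theta_P)$ we put $f^\theta=\sum_P\theta_P\varphi_P(f_P)$.

Let $(\sigma_n)$ be either identically $1$ or a sequence of independent symmetric signs, and let $\sigma_P=\sigma_n$ for $P\in\cA_n$. Let $X$ be a rearrangement invariant space on $[0,1)$ with $\|\one\|_X=1$. As in~\cite{KL}, $Z_V=Z_V(X)$ is the completion of the finite $V$-martingales under
\[
\|f\|=\|Nf\|_X,\qquad Nf(x)=\E_\sigma|f^\sigma(x)|.
\]
It is a Janson-Sobolev space if the signs are constant and a Janson-Sobolev-Hardy space otherwise. In the second case, any symmetric signs that are independent along each chain of atoms give the same function $Nf$. We call $Z_V$ \emph{exceptional} if the signs are constant and $\inf_P\|\one_P\|_X>0$, that is, $X$ is $L^\infty$ with an equivalent norm.

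Only norms of step functions will matter. On $\cF_n$-measurable functions, the norm of $X$ is a lattice norm invariant under permutations of the atoms. By Birkhoff's theorem, doubly stochastic matrices therefore act contractively. Since $N\E_nf\le\E_nNf$, the operators $\E_n$ are contractions on $Z_V$. They converge strongly to the identity, so each $f\in Z_V$ is determined by its coefficients $f_P$. For $Q\in\cA_n$, the projection $\Theta_Qf=\one_Q(f-\E_nf)$ has norm at most $2$.

Testing $f^\sigma$ against $\varphi_R(u)$ gives $|R|\|f_R\|\le\sqrt q\int_RNf$. Hence, for a nonempty collection $\cC$,
\begin{equation}\label{eq:basic}
\sum_{R\in\cC}|R|\|f_R\|\le\frac{\sqrt q\,|\cC^*|}{\|\one_{\cC^*}\|_X}\|f\|,
\qquad
\Bigl\|\sum_{R\in\cC}\varphi_R(f_R)\Bigr\|\le\sqrt q\,\|\one_{\cC^*}\|_X\max_{R\in\cC}\|f_R\|.
\end{equation}

Let $g^*$ be the decreasing rearrangement of $|g|$, extended by zero to $[1,\infty)$. Let $d_n\le1$ and $u_n\le q^n$ be the least constants such that
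\[
\|g^*(q^n\cdot)\|_X\le d_n\|g\|_X,\qquad \|g^*(q^{-n}\cdot)\|_X\le u_n\|g\|_X
\]
for all step functions $g$. Both sequences are submultiplicative. The \emph{Boyd indices}, computed here on step functions, are given by $1/\underline p_X=\lim n^{-1}\log_qu_n$ and $1/\overline p_X=-\lim n^{-1}\log_qd_n$. So $\underline p_X=1$ means that $u_n=q^n$ for all $n$, and $\overline p_X=\infty$ means that $d_n=1$ for all $n$.

\subsection{Janson operators}\label{sec:hull}

Let $W\subset\R_0^{m\times q}$ be a second subspace. A linear map $L\colon V\to W$ defines the \emph{Janson operator} $J_L\varphi_P(v)=\varphi_P(Lv)$ on finite martingales. The set
\[
\fA_V=\{L\in\cL(V):J_L\text{ is bounded on }Z_V\}
\]
is a unital algebra. We call $V$ \emph{indecomposable} if $0$ and $\Id$ are the only idempotents in $\fA_V$. By induction on the dimension, $V=V_1\oplus\dots\oplus V_s$ with indecomposable $V_i$ and with coordinate projections in $\fA_V$. Then
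\begin{equation}\label{eq:split}
Z_V=Z_{V_1}\oplus\dots\oplus Z_{V_s}.
\end{equation}

For a subspace $F\subset\R^l$, let $\Pi_F$ be the orthogonal projection with kernel $F$. Start with $F_0=0$. If $\Pi_{F_k}V$ contains a matrix $ab^t$ of rank one, put $F_{k+1}=F_k\oplus\R a$. The process ends with a subspace $F_V$ such that $\Pi_{F_V}V$ has no matrix of rank one. Any subspace with this property contains each $F_k$, by induction, so $F_V$ does not depend on the choices. Put
\[
V_0=\{v\in V:\Pi_{F_V}v=0\}.
\]
This subspace contains all rank-one matrices of $V$.

\subsection{The averaged diagonal}

For a bounded operator $T$ on $Z_V$, atoms $R,S$ and collections $\cB,\cC$, define maps on $V$ by
\[
T_{RS}v=|R|\,(T\varphi_S(v))_R,\qquad T[\cB,\cC]=\sum_{R\in\cB}\sum_{S\in\cC}T_{RS}.
\]
By~\eqref{eq:basic},
\begin{equation}\label{eq:bilinear}
\Bigl\|\sum_{R,S\in\cC}\alpha_R\beta_ST_{RS}\Bigr\|\le q\|T\|\,|\cC^*|
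\qquad\text{if }|\alpha_R|,|\beta_S|\le1.
\end{equation}
In particular $\|T_{RR}\|\le q\|T\||R|$. For a non-principal ultrafilter $\cU$ on $\mathbb N_0$ we may therefore put
\[
\Lambda_\cU(T)=\lim_{n\to\cU}\sum_{R\in\cA_n}T_{RR}\in\cL(V).
\]
This map is linear in $T$, and $\Lambda_\cU(J_L)=L$ for $L\in\fA_V$.

\subsection{Projectional reduction}

Following \cite{LMMS,KL}, we say that $S$ \emph{almost projectionally factors through $T$ with constant $C$} if for every $\eta>0$ there are operators $A,B$ with
\[
AB=\Id,\qquad\|A\|\|B\|\le C,\qquad\|ATB-S\|\le\eta.
\]
``Constant $C^+$'' means every constant larger than $C$. We write $E\preceq E'$ if $E$ is isomorphic to a complemented subspace of $E'$.

\section{Main results}\label{sec:main}

\begin{mainthm}\label{thm:reduction}
Let $Z_V$ be any Janson-Sobolev or Janson-Sobolev-Hardy space, let $T$ be any bounded operator on $Z_V$, and let $L=\Lambda_\cU(T)$. Then $\|J_L\|\le\|T\|$, and $J_L$ almost projectionally factors through $T$. The constant is $1$ if $Z_V$ is not exceptional, and $1^+$ if it is.
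\end{mainthm}

No constant below $1$ is possible, since $AB=\Id$. Suppose that $T$ is diagonal in the basis $(\varphi_P(v^k))$, where $(v^k)$ is an orthonormal basis of $V$. Then $L$ is the diagonal matrix whose entries are the numbers $\lambda^k_\cU(T)$ of~\cite{KL}. Its spectral projections are polynomials in $L$, so they lie in $\fA_V$. Hence $J_L$ is the operator $S$ in the first main theorem of~\cite{KL}, and Theorem~\ref{thm:reduction} contains that theorem.

The proof uses block bases of Gamlen-Gaudet type~\cite{GG}, as do \cite{LMMS,LS,KL}. In the dyadic case one can randomize the signs of the Haar functions in a block. A general $V$ has no such symmetry. Instead, we spread each block over many levels and take a small random fraction of the atoms at each level. We then control the diagonal by martingale convergence, an idea taken from~\cite{KL}.

The second theorem says which maps $L$ occur.

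\begin{mainthm}\label{thm:janson}
Let $L\colon V\to W$ be linear, and form $Z_V$ and $Z_W$ with the same $X$ and the same signs. For Janson-Sobolev spaces:
\begin{enumerate}[(a)]
\item If $\underline p_X>1$ and $\overline p_X<\infty$, then $J_L$ is bounded.
\item If $\underline p_X=1$ and $\overline p_X<\infty$, then $J_L$ is bounded if and only if there is $\lambda\in\R^{m\times l}$ with $Lv=\lambda v$ for all $v\in V_0$.
\item If $\overline p_X=\infty$, then $J_L$ is bounded if and only if there is $\lambda\in\R^{m\times l}$ with $Lv=\lambda v$ for all $v\in V$.
\end{enumerate}
For Janson-Sobolev-Hardy spaces:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item If $\overline p_X<\infty$, then $J_L$ is bounded.
\item If $\overline p_X=\infty$, then $J_L$ is bounded if and only if $v_i=0$ implies $(Lv)_i=0$, for all $v\in V$ and all $i$.
\end{enumerate}
\end{mainthm}

Parts (a) and (d) are classical martingale inequalities. Parts (b) and (c) are martingale forms of the theorems of Ornstein~\cite{O} and of de~Leeuw and Mirkil~\cite{dLM}. The case $V_0=0$ of (b) over $L^1$ is due to Janson~\cite{J}, and periodic scalar martingale transforms were treated in~\cite{KSW}. We remove the rank-one directions one at a time, in the spirit of Kirchheim and Kristensen~\cite{KK}. Our test functions are Riesz products, which were used for Ornstein's non-inequality in~\cite{KW}.

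To state the consequences, discard from~\eqref{eq:split}, one at a time and for as long as possible, a summand that is isomorphic to a complemented subspace of another remaining summand. Call the spaces that are left $E_1,\dots,E_n$.

\begin{mainthm}\label{thm:primary}
Let $Z_V$ be any Janson-Sobolev or Janson-Sobolev-Hardy space.
\begin{enumerate}[(a)]
\item If $V$ is indecomposable or $\fA_V=\cL(V)$, then $Z_V$ has the primary factorization property. In particular, all summands in~\eqref{eq:split} have it.
\item $Z_V$ has the diagonal primary factorization property.
\item The algebra $\cL(Z_V)$ has exactly $n$ maximal ideals, and $Z_V$ has the primary factorization property if and only if $n=1$.
\item Let $X=L^p$, $1\le p<\infty$. Then $Z_V\simeq E_1\oplus\dots\oplus E_n$, each $E_i$ is primary, and $Z_V$ is primary if and only if $n=1$. Up to order and isomorphism, this is the only finite decomposition of $Z_V$ into $\preceq$-incomparable spaces with the primary factorization property.
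\end{enumerate}
\end{mainthm}

If $l=1$, then $V_0=V$, and for Janson-Sobolev spaces Theorem~\ref{thm:janson} shows that $\fA_V$ is $\R\Id$ or $\cL(V)$. Together with Theorem~\ref{thm:janson}(d), this gives the following.

\begin{cor}
The primary factorization property holds for every scalar valued Janson-Sobolev space, and for every Janson-Sobolev-Hardy space with $\overline p_X<\infty$. The span of the even Haar levels in $L^1$, which is $Z_V(L^1)$ for $V=\R(1,1,-1,-1)$, is primary.
\end{cor}

The example $L^1\oplus H^1$ of~\cite{KL} has $n=2$. Our last theorem shows that every $n$ occurs. Let $\cH_k$ be the space of $k\times2$ Hankel matrices $(c_{i+j})$. Fix $U\in\R_0^{2\times3}$ of rank two and put $W_k=\cH_kU\subset\R_0^{k\times3}$.

\begin{mainthm}\label{thm:hankel}
The Janson-Sobolev spaces $Z_{W_k}(L^1)$, $k\ge2$, are primary, and none of them is isomorphic to a complemented subspace of another. Consequently, for every $n\ge1$ there is a triadic Janson-Sobolev space over $L^1$ whose algebra of operators has exactly $n$ maximal ideals.
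\end{mainthm}

We do not know whether $1^+$ can always be replaced by $1$ in the exceptional case. For the next question we obtain only a partial necessary condition, Proposition~\ref{pro:rigid}.

\begin{question}
For which indecomposable $V$ and $W$ is $Z_V\preceq Z_W$?
\end{question}

\section{Factorization operators}

Let $(\cB_P:P\in\cA)$ be collections, and put $\Gamma_{[0,1)}=[0,1)$ and $\Gamma_{P^i}=\bigcup_{R\in\cB_P}R^i$. We call $(\cB_P)$ a \emph{system} if $\cB_P^*\subset\Gamma_P$ for all $P$, and a \emph{faithful} system if equality always holds. In a system, no atom belongs to two of the collections. For finite $V$-martingales define
\[
Bf=\sum_P\sum_{R\in\cB_P}\varphi_R(f_P),\qquad
Ag=\sum_P\varphi_P\Bigl(\sum_{R\in\cB_P}\frac{|R|}{|P|}g_R\Bigr).
\]
Up to normalization, these are the operators of \cite[Section~10]{KL}.

\begin{pro}\label{pro:AB}
The operators $A$ and $B$ are contractions on $Z_V$, and
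\[
\|\Id-AB\|\le2\sum_P\frac{|\Gamma_P\setminus\cB_P^*|}{|P|}.
\]
\end{pro}

\begin{proof}
Choose $n$ such that $f$ and $Ag$ are $\cF_n$-measurable. Put $C_P=\Gamma_P\setminus\cB_P^*$ if $P$ has level less than $n$, and $C_P=\Gamma_P$ if $P\in\cA_n$. These sets partition $[0,1)$. Consider the positive operator
\[
Kh=\sum_{P\in\cA_0\cup\dots\cup\cA_n}\one_{C_P}\frac1{|P|}\int_Ph.
\]
Clearly $K\one=\one$. Since $|\Gamma_{P^i}|/|P^i|=|\cB_P^*|/|P|$, the sum $K^t\one=\sum_P\one_P|C_P|/|P|$ telescopes to $\one$. Thus $K$ and its transpose $K^t$ are doubly stochastic, and they contract the $X$-norm of step functions.

For $P$ of level less than $n$ and any $v\in\R_0^{l\times q}$, we have
\[
K\varphi_P(v)=\sum_iv_i\one_{\Gamma_{P^i}}=\sum_{R\in\cB_P}\varphi_R(v).
\]
Hence $K=B\E_n$ and $K^t=\E_nA$ on finite martingales. For constant signs this proves that $A$ and $B$ are contractions.

For independent signs, put $\theta_R=\sigma_P$ if $R\in\cB_P$, and give all other atoms new independent signs. Atoms that share a sign are disjoint, so $\theta$ is independent along chains. Moreover, $(Bf)^\theta=K(f^\sigma)$ and $(Ag)^\sigma=K^t(g^\theta)$. It follows that $NBf\le KNf$ and $NAg\le K^tNg$, and again $A$ and $B$ are contractions.

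Finally, $AB\varphi_P(v)=|\cB_P^*||P|^{-1}\varphi_P(v)$. The same telescoping gives
\[
\Id-AB=\sum_Q\frac{|\Gamma_Q\setminus\cB_Q^*|}{|Q|}\,\Theta_Q.\qedhere
\]
\end{proof}

\section{Stabilization}

In this section we fix $\cU$ and an operator $T$ with $\|T\|\le1$. For a step set $G$ put
\[
\mu(G)=\lim_{n\to\cU}\sum_{R\in\cA_n,\,R\subset G}T_{RR}.
\]
Then $\mu$ is additive and $\|\mu(G)\|\le q|G|$. The martingale $\sum_{R\in\cA_n}|R|^{-1}\mu(R)\one_R$ is bounded and hence converges in $L^1$. Therefore
\begin{equation}\label{eq:mu}
\sum_{R\in\cA_n}\sum_{i=1}^q\|\mu(R^i)-\mu(R)/q\|\to0.
\end{equation}

\subsection{Choosing one block}

A \emph{test family} is a family $a=(a_R)_{R\in\cA}$ in $V$ of one of two kinds. Either $a_R=|R|f_R$ for some $f\in Z_V$, or $\ip{a_R}v=\phi(\varphi_R(v))$ for some $\phi\in Z_V^*$.

\begin{lem}\label{lem:null}
For each test family $a$ there are $\cG_n\subset\cA_n$ with $|\cG_n^*|\to1$ and $\sum_{R\in\cG_n}\|a_R\|\to0$. If $Z_V$ is not exceptional, we can take $\cG_n=\cA_n$.
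\end{lem}

\begin{proof}
For families of the first kind, take $\cG_n=\cA_n$ and use~\eqref{eq:basic} and the density of finite martingales.

Let $a$ come from $\phi$, and suppose that the signs are independent. Choose $g_n=\sum_{R\in\cA_n}\varphi_R(v^R)$ with $\|v^R\|\le1$ and $\phi(g_n)=\sum_{R\in\cA_n}\|a_R\|$. Since $N(\sum c_ng_n)\le\sqrt q\,(\sum c_n^2)^{1/2}$, the sequence $\phi(g_n)$ is square summable, and so it tends to zero.

For constant signs, extend $\phi$ by the Hahn-Banach theorem to all $\R^l$-valued step functions. On $\cF_n$-measurable functions it is integration against an $\cF_n$-measurable function $h_n$. The $h_n$ form a martingale, and
\[
\int_G|h_n|\le\|\phi\|\|\one_G\|_X\quad(G\in\cF_n),\qquad
\|a_R\|\le\sqrt q\int_R|h_{n+1}-h_n|\quad(R\in\cA_n).
\]
If $Z_V$ is not exceptional, then $(h_n)$ is uniformly integrable and converges in $L^1$, which suffices. In any case it converges almost everywhere. So there are $\tau_n\to0$ such that $\{|h_{n+1}-h_n|>\tau_n\}$ has measure at most $\tau_n$. Let $\cG_n$ consist of the atoms of $\cA_n$ that avoid this set. Then $|\cG_n^*|\ge1-q\tau_n$ and $\sum_{\cG_n}\|a_R\|\le\sqrt q\,\tau_n$.
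\end{proof}

For a finite list $\Phi$ of test families and a collection $\cC$, put
\[
e_\Phi(\cC)=\sum_{R\in\cC}\Bigl(\sum_{a\in\Phi}\|a_R\|+\sum_{i=1}^q\|\mu(R^i)-\mu(R)/q\|\Bigr).
\]
Given a collection $\cB$, let $\Phi(\cB)$ list the test families of the vectors $T\sum_{S\in\cB}\varphi_S(v)$ and of the functionals $f\mapsto\sum_{R\in\cB}|R|\ip v{(Tf)_R}$, where $v$ runs through an orthonormal basis of $V$. Then
\begin{equation}\label{eq:cross}
\|T[\cC,\cB]\|+\|T[\cB,\cC]\|\le\sum_{a\in\Phi(\cB)}\sum_{R\in\cC}\|a_R\|.
\end{equation}

\begin{lem}\label{lem:level}
Let $G$ be a step set, $\Phi$ a finite list of test families, $0<\delta\le1$ and $\eps>0$. There is a collection $\cC$ with $\cC^*\subset G$, $e_\Phi(\cC)\le\eps$, and
\[
|G\setminus\cC^*|\le(1-\delta)|G|+\eps,\qquad
\|T[\cC,\cC]-\mu(\cC^*)\|\le12qr^2\delta^2|G|+\eps.
\]
If $\delta=1$ and $Z_V$ is not exceptional, we can have $\cC^*=G$.
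\end{lem}

\begin{proof}
By Lemma~\ref{lem:null} and~\eqref{eq:mu}, there are $\cG_n\subset\cA_n$ with $\cG_n^*\subset G$, $|G\setminus\cG_n^*|\to0$ and $e_\Phi(\cG_n)\to0$. Outside the exceptional case, $\cG_n^*=G$ for large $n$.

Form $\cC$ by keeping each atom of $\cG_n$ independently with probability $\delta$, and put $\zeta_R=\one_{\{R\in\cC\}}-\delta$. Fix unit vectors $u,v\in V$ and write $t_{RS}=\ip u{T_{RS}v}$. With all sums taken over $\cG_n$,
\begin{equation}\label{eq:expand}
\ip u{T[\cC,\cC]v}=\delta^2\sum_{R,S}t_{RS}+\delta\sum_{R,S}(\zeta_R+\zeta_S)t_{RS}
+\sum_{R\ne S}\zeta_R\zeta_St_{RS}+\sum_R\zeta_R^2t_{RR}.
\end{equation}
By~\eqref{eq:bilinear}, both $\sum_R|\sum_St_{RS}|$ and $\sum_S|\sum_Rt_{RS}|$ are at most $q|G|$. As $\E|\zeta_R|\le2\delta$, the first two terms together have expected modulus at most $5q\delta^2|G|$.

The third term has second moment at most $2\sum t_{RS}^2$. From~\eqref{eq:bilinear} we get $|t_{RS}|\le2q^{1-n}$ and $\sum_S|t_{RS}|\le q$. Together with Khintchine's inequality, \eqref{eq:bilinear} also gives $\sum_R(\sum_St_{RS}^2)^{1/2}\le\sqrt2q$. Thus $\sum t_{RS}^2\le(2q^{2-n})^{1/2}\sqrt2q\to0$.

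Each of $\sum\zeta_R^2T_{RR}$, $\mu(\cC^*)$ and $|\cC^*|$ is a sum of at most $q^n$ independent terms of size $O(q^{-n})$, so its variance tends to zero. Along $\cU$, their means tend to $\delta(1-\delta)\mu(G)$, $\delta\mu(G)$ and $\delta|G|$, respectively. Adding the estimates for the $r^2$ matrix entries, we obtain
\[
\lim_{n\to\cU}\E\|T[\cC,\cC]-\mu(\cC^*)\|\le6qr^2\delta^2|G|.
\]
For a suitable $n$ we have $e_\Phi(\cG_n)\le\eps$, the bound on $|G\setminus\cC^*|$ holds with probability greater than $1/2$, and the last bound holds with probability at least $1/2$ by Markov's inequality. If $\delta=1$, then $\cC=\cG_n$.
\end{proof}

The error is quadratic in $\delta$, so we can afford to fill a set in many small portions.

\begin{lem}\label{lem:block}
Let $\Gamma$ be a step set, $\Phi$ a finite list of test families, and $\eps>0$. There is a collection $\cB$ with $\cB^*\subset\Gamma$ and
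\[
|\Gamma\setminus\cB^*|\le\eps,\qquad e_\Phi(\cB)\le\eps,\qquad\|T[\cB,\cB]-\mu(\Gamma)\|\le\eps.
\]
If $Z_V$ is not exceptional, we can have $\cB^*=\Gamma$.
\end{lem}

\begin{proof}
Fix $m\in\mathbb N$ and $\eps'>0$, and put $G_m=\Gamma$. For $k=m,m-1,\dots,1$, apply Lemma~\ref{lem:level} to $G_k$ with $\delta=1/k$, with error $\eps'$, and with the list made of $\Phi$ and all $\Phi(\cC_j)$, $j>k$. Call the result $\cC_k$ and put $G_{k-1}=G_k\setminus\cC_k^*$.

By induction $|G_k|\le k/m+(m-k)\eps'$. Also $|G_0|\le\eps'$, and $G_0$ is empty outside the exceptional case. Let $\cB=\bigcup_k\cC_k$. Then $e_\Phi(\cB)\le m\eps'$. By~\eqref{eq:cross}, the terms $T[\cC_j,\cC_k]$ with $j\ne k$ have total norm at most $m\eps'$. Hence
\[
\|T[\cB,\cB]-\mu(\Gamma)\|\le12qr^2\sum_{k=1}^m\frac{k/m+m\eps'}{k^2}+(2m+q)\eps'.
\]
Choose first $m$ large and then $\eps'$ small.
\end{proof}

\subsection{Reduction to a Janson operator}

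\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $\|T\|\le1$. Order the atoms level by level, and let $\eps_P>0$ for $P\in\cA$.

\step{Step 1} Choose $\cB_P$ recursively by Lemma~\ref{lem:block}, applied to $\Gamma_P$, to $\eps_P$, and to the list made of all $\Phi(\cB_Q)$ with $Q<P$. This gives a system, which is faithful outside the exceptional case. Let $A,B$ be its operators.

Put $L_P=\mu(\Gamma_P)/|P|$, so that $L_{[0,1)}=L$, and define $D\varphi_P(v)=\varphi_P(L_Pv)$ on finite martingales. The $P$-th coefficient of $ATB\varphi_Q(v)$ is $T[\cB_P,\cB_Q]v/|P|$. We have $\|f_Q\|\le\sqrt q\|f\|/|Q|$, so \eqref{eq:cross} and Lemma~\ref{lem:block} yield
\begin{equation}\label{eq:diag}
\|ATB-D\|\le q\sum_{P,Q}\frac{\eps_{\max(P,Q)}}{|P||Q|}.
\end{equation}
Each $\eps_P$ appears only finitely often, so the sum can be made as small as we wish. Next,
\[
\mu(\Gamma_{P^i})-\frac{\mu(\Gamma_P)}q=\sum_{R\in\cB_P}\Bigl(\mu(R^i)-\frac{\mu(R)}q\Bigr)-\frac{\mu(\Gamma_P\setminus\cB_P^*)}q,
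\]
and therefore
\begin{equation}\label{eq:var}
\|L_{P^i}-L_P\|\le2q\eps_P/|P|.
\end{equation}

\step{Step 2} Fix a finite $V$-martingale $f$. By \eqref{eq:diag} and \eqref{eq:var}, we can choose $(\eps_P)$ so that $ATBf$ is arbitrarily close to $J_Lf$. Since $A$ and $B$ are contractions, $\|J_Lf\|\le\|T\|\|f\|$. This proves the first assertion for every bounded operator.

\step{Step 3} Apply Step 2 to $\Theta_QT$. It shows that $\mu(Q)=\Lambda_\cU(\Theta_QT)$ lies in $\fA_V$ for every atom $Q$. Hence all $L_P$ lie in $\fA_V$. As $\fA_V$ has finite dimension, there is $c$ with $\|J_M\|\le c\|M\|$ for $M\in\fA_V$. We now telescope along branches, as in \cite[Section~7]{KL}:
\[
D-J_L=\sum_P\sum_{i=1}^q\Theta_{P^i}J_{L_{P^i}-L_P},\qquad
\|D-J_L\|\le4q^2c\sum_P\frac{\eps_P}{|P|}.
\]
Thus $\|ATB-J_L\|$ can be made arbitrarily small. Outside the exceptional case $AB=\Id$, and we are done. In the exceptional case, $\|\Id-AB\|\le2\sum_P\eps_P/|P|$ by Proposition~\ref{pro:AB}, and we replace $A$ by $(AB)^{-1}A$.
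\end{proof}

\section{Bounded Janson operators}

\subsection{Maximal and square functions}

For a finite martingale $f$ put
\[
Mf=\sup_n|\E_nf|,\qquad Sf=\Bigl(\sum_P|\varphi_P(f_P)|^2\Bigr)^{1/2},\qquad
sf=\Bigl(\sum_P\|f_P\|^2\one_P\Bigr)^{1/2}.
\]
Note that $sJ_Lf\le\|L\|sf$. For independent signs, $Nf$ and $Sf$ are pointwise comparable by the Khintchine-Kahane inequality. The next two lemmas go back to \cite{BG,JS} and to~\cite{J}. We include proofs because we need them for arbitrary $X$.

\begin{lem}\label{lem:bg}
If $\overline p_X<\infty$, then $\|Mf\|_X$, $\|Sf\|_X$ and $\|sf\|_X$ are equivalent. The same holds with weak $L^1$ in place of $X$.
\end{lem}

\begin{proof}
Let $F$ and $G$ be any two of $M,S,s$. They are sublinear, their value at $x$ depends only on the $f_P$ with $x\in P$, and $\|Gh\|_2\le2\|Fh\|_2$. Fix $\lambda>0$ and $0<\delta\le1/(4\sqrt q)$.

Let $\tau$ be the first $n$ with $G\E_nf>\lambda$. Let $\nu(x)$ be the first $n$ such that $F\E_{n+1}f>\delta\lambda$ somewhere on the atom of $\cA_n$ containing $x$. Both are stopping times, and $|\{\nu<\infty\}|\le q|\{Ff>\delta\lambda\}|$. The martingale $h=\E_\nu f-\E_{\tau\wedge\nu}f$ satisfies $Fh\le2\delta\lambda\one_{\{Gf>\lambda\}}$.

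If $\nu(x)=\infty$, then $\|f_P\|\le2\delta\lambda$ for all $P\ni x$, so $G\E_\tau f(x)\le\lambda+2\sqrt q\,\delta\lambda\le3\lambda/2$. Hence $Gh\ge\lambda/2$ on $\{Gf>2\lambda,\ \nu=\infty\}$. Chebyshev's inequality gives
\[
|\{Gf>2\lambda\}|\le64\delta^2|\{Gf>\lambda\}|+q|\{Ff>\delta\lambda\}|.
\]
For small $\delta$ this proves the assertion about weak $L^1$. For $X$, choose $n\ge1$ with $d_{n-1}\le1/4$ and let $64\delta^2=q^{-n}$. Then
\[
(Gf)^*(t)\le2(Gf)^*(q^{n-1}t)+2\delta^{-1}(Ff)^*(q^{-2}t),
\]
and so $\|Gf\|_X\le4\delta^{-1}q^2\|Ff\|_X$.
\end{proof}

\begin{lem}\label{lem:max}
If $V$ contains no matrix of rank one, or if $\underline p_X>1$, then $\|Mf\|_X\le C\|f\|_X$ for all finite $V$-martingales.
\end{lem}

\begin{proof}
Suppose first that $V$ contains no matrix of rank one. We claim that for some $p<1$,
\begin{equation}\label{eq:sub}
|z|^p\le\frac1q\sum_i|z+v_i|^p,\qquad z\in\R^l,\ v\in V.
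\end{equation}
We may take $|z|=1$. By compactness, $q^{-1}\sum_i\ip z{v_i}^2\le(1-\kappa)\|v\|^2$ for some $\kappa\in(0,1)$. For $1-\kappa/2\le p\le1$, Taylor's formula shows that the right side of~\eqref{eq:sub} is at least $1+p\kappa\|v\|^2/4-O(\|v\|^3)$. So \eqref{eq:sub} holds for small $v$, and clearly for large $v$, uniformly in these $p$. On the remaining compact set the inequality is strict for $p=1$, since equality would make every $v_i$ a multiple of $z$. The claim follows by continuity.

By~\eqref{eq:sub}, $(Mf)^p\le\sup_n\E_n|f|^p$. Doob's inequality in rearranged form gives
\[
(Mf)^*(t)^p\le\frac1t\int_0^t(f^*)^p\le\sum_{n\ge1}q^{1-n}f^*(q^{-n}t)^p.
\]
Hence $(Mf)^*(t)\le C_\alpha\sum_nq^{-\alpha n}f^*(q^{-n}t)$ for $0<\alpha<1/p$, and therefore $\|Mf\|_X\le C_\alpha\sum_nq^{-\alpha n}u_n\|f\|_X$. The series converges for $1<\alpha<1/p$. If $\underline p_X>1$, use $p=1$ and $1/\underline p_X<\alpha<1$.
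\end{proof}

\subsection{Passing to the endpoints}

For an $\cF_m$-measurable scalar function $g$ and a step function $h$, put $(g\otimes h)(x)=g(x)h(x_{m+1},x_{m+2},\dots)$. If $f$ is a finite $V$-martingale, then so is $g\otimes f$. Moreover, $J_L(g\otimes f)=g\otimes J_Lf$ and $N(g\otimes f)=|g|\otimes Nf$.

\begin{lem}\label{lem:transfer}
Suppose that $J_L$ is bounded over $X$. If $\underline p_X=1$, it is bounded over $L^1$. If $\overline p_X=\infty$, it is bounded over $L^\infty$.
\end{lem}

\begin{proof}
For $g\ge0$, an $\cF_n$-measurable $h\ge0$ and $P\in\cA_n$, we have
\begin{align*}
\|g\|_X\|h\|_1&\le\|g\otimes h\|_X\le q^n\|g\otimes\one_P\|_X\|h\|_1,\\
\|g\otimes\one_P\|_X\|h\|_\infty&\le\|g\otimes h\|_X\le\|g\|_X\|h\|_\infty.
\end{align*}
As $g$ varies, the ratio $\|g\otimes\one_P\|_X/\|g\|_X$ has infimum $q^{-n}$ if $u_n=q^n$, and supremum $1$ if $d_n=1$. Apply these bounds to the two sides of $\|g\otimes NJ_Lf\|_X\le\|J_L\|\,\|g\otimes Nf\|_X$.
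\end{proof}

\subsection{Removing a rank-one direction}

Let $0\ne ab^t\in V$, scaled so that $|a|=1$ and $\min_ib_i=-1$. The Riesz products
\begin{equation}\label{eq:riesz}
\rho_n(x)=\prod_{j=1}^n(1+b_{x_j})
\end{equation}
are nonnegative, have mean one, and satisfy $|\{\rho_n\ne0\}|\le(1-1/q)^n$. In particular, $\sup_n\rho_n$ is not integrable. The functions $(\rho_n-1)a$ are $V$-martingales of $L^1$-norm at most $2$.

\begin{pro}\label{pro:ornstein}
Suppose that $\|J_Lf\|_1\le C\|f\|_1$ for finite $V$-martingales. Let $ab^t$ be as above and put $\Pi=\Pi_{\R a}$. Then there are $\lambda\in\R^{m\times l}$ and $C'$ such that $\|J_Lf-\lambda f\|_1\le C'\|\Pi f\|_1$ for all finite $V$-martingales.
\end{pro}

\begin{proof}
Let $f_n=(\rho_n-1)a$. The pairs $(f_n,J_Lf_n)$ are bounded in $L^1$, while their maximal functions are not. All their coefficients are multiples of the matrix obtained by stacking $ab^t$ on $L(ab^t)$. By Lemma~\ref{lem:max} this matrix has rank one, so $L(ab^t)=cb^t$ for some $c\in\R^m$. Put $\lambda=ca^t$. After replacing $L$ by $L-\lambda$, and $C$ by $C'=C+|c|$, we may assume that $L(ab^t)=0$.

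Let $h$ be a finite $V$-martingale, scaled so that $|h|\le1$. Choose $n$ with $|\{\rho_n\ne0\}|\le\eps$. Let $h_1,g_1,h_2,g_2,\dots$ be alternating copies of $h$ and $\rho_n$ placed on consecutive blocks of digits. Put $w_0=1$, $w_k=w_{k-1}(1+\ip a{h_k})g_k$, and
\[
f=\sum_{k=1}^Kw_{k-1}\bigl(h_k+(1+\ip a{h_k})(g_k-1)a\bigr).
\]
This is a finite $V$-martingale. It satisfies $\ip af=w_K-1$ and $\Pi f=\sum_kw_{k-1}\Pi h_k$. Each $w_k$ is nonnegative with mean one, so $\|f\|_1\le2+K\|\Pi h\|_1$.

On the other hand, $J_Lf=\sum_ky_k$ with $y_k=w_{k-1}J_Lh_k$. Where $g_k=0$, all later $y_j$ vanish. Therefore
\[
|J_Lf|\ge\sum_{k=1}^K|y_k|\bigl(\one_{\{g_k=0\}}-\one_{\{g_k\ne0\}}\bigr).
\]
By independence, $\|J_Lf\|_1\ge K(1-2\eps)\|J_Lh\|_1$. Letting $K\to\infty$ and $\eps\to0$ gives $\|J_Lh\|_1\le C'\|\Pi h\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:janson}]
Let $\overline p_X<\infty$. Part (d) follows from Lemma~\ref{lem:bg}. That lemma also gives $\|J_Lf\|_X\le C\|Mf\|_X$. With Lemma~\ref{lem:max}, this proves (a), and it shows that every $J_L$ is bounded when $V$ contains no matrix of rank one.

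The condition in (b) says that
\begin{equation}\label{eq:form}
Lv=\lambda v+L'(\Pi_{F_V}v)
\end{equation}
for some linear map $L'$ on $\Pi_{F_V}V$. By what we have just shown, it is sufficient. Conversely, let $J_L$ be bounded. By Lemma~\ref{lem:transfer} we may take $X=L^1$. Proposition~\ref{pro:ornstein} shows that $Lv=\lambda_1v+L_1(\Pi_{F_1}v)$, where $J_{L_1}$ is bounded on $Z_{\Pi_{F_1}V}(L^1)$. Repeating this along the chain $F_1\subset F_2\subset\dots$ of Section~\ref{sec:hull} yields~\eqref{eq:form}.

The conditions in (c) and (e) are sufficient, since they give $|J_Lf|\le C|f|$ and $SJ_Lf\le CSf$, respectively. For necessity we may take $X=L^\infty$, by Lemma~\ref{lem:transfer}.

In (e), let $v_i=0$, and put the coefficient $v$ on the first $n$ atoms of the branch with digits $i,i,\dots$. The resulting $f$ has $Nf\le\sqrt q\|v\|$. At the end of the branch, $SJ_Lf=\sqrt n\,|(Lv)_i|$. Hence $(Lv)_i=0$.

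In (c), let $v^1,\dots,v^q\in V$ satisfy $\sum_iv^i_i=0$. Follow the branch with digits $1,\dots,q,1,\dots,q,\dots$ for $n$ periods, and use the coefficient $v^i$ whenever the next digit is $i$. Then $\|f\|_\infty$ is bounded in $n$, while $J_Lf$ takes the value $n\sum_i(Lv^i)_i$. So $\sum_i(Lv^i)_i=0$. Thus $\sum_iv^i_i\mapsto\sum_i(Lv^i)_i$ is a well-defined linear map on a subspace of $\R^l$. Any linear extension $\lambda$ satisfies $Lv=\lambda v$ on $V$.
\end{proof}

\section{The primary decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
We begin with two remarks. First, $Z_V^k\preceq Z_V$ for every $k$. Indeed, for $Q\in\cA_m$ the map $f\mapsto\one_Q\otimes f$ is an isomorphism of $Z_V$ onto $\Theta_QZ_V$, and we may use $k$ disjoint atoms.

Second, suppose that $E$ has the primary factorization property. If $\Id_E$ factors through a finite sum of operators, then it factors through one of them. For two terms, this follows from $\Id_E=ATB+AT'B$, and the general case follows by induction. In particular, if $E\preceq E'\preceq E$, then $E'$ has the property too.

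\step{Part (a)} Let $V$ be indecomposable and let $L=\Lambda_\cU(T)$. The projection onto the generalized kernel of $L$, along its Fitting complement, is a polynomial in $L$. So it equals $0$ or $\Id$. Thus $L$ or $\Id-L$ is invertible, and after replacing $T$ by $\Id-T$ we may assume that $L$ is. The inverse is a polynomial in $L$, so $J_L$ is invertible. By Theorem~\ref{thm:reduction}, $ATB$ is invertible for suitable $A$ and $B$. Hence the identity factors through $T$.

If $\fA_V=\cL(V)$ and $0\ne v\in V$, then $Z_{\R v}\preceq Z_V\simeq Z_{\R v}^r\preceq Z_{\R v}$. Since $\R v$ is indecomposable, the second remark applies.

\step{Part (b)} Each orthonormal basis $(v^k)$ of $V$ gives a Schauder basis $(\varphi_P(v^k))$ of $Z_V$ \cite[Proposition~4.1]{KL}. By (a) we may assume that $\fA_V\ne\cL(V)$.

Let $p\ne0,\Id$ be an orthogonal projection on $V$, and suppose that $OpO^{-1}\in\fA_V$ for all $O\in SO(V)$. Taking products, we find that $\fA_V$ contains all orthogonal projections of rank one. These generate $\cL(V)$, a contradiction. So the condition $OpO^{-1}\in\fA_V$ defines a proper analytic subset of the connected group $SO(V)$, and this subset has measure zero.

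It follows that some orthonormal basis has no nontrivial coordinate projection in $\fA_V$; compare \cite[Theorem~5.1]{KL}. If $T$ is diagonal for this basis, the spectral projections of $\Lambda_\cU(T)$ are coordinate projections in $\fA_V$. So $\Lambda_\cU(T)$ is scalar, and we conclude as in (a).

\step{Part (c)} Following Dosev and Johnson~\cite{DJ}, let $\mathcal M_i$ be the set of operators on $Z_V$ through which $\Id_{E_i}$ does not factor. By the second remark, it is a proper ideal. An ideal contained in no $\mathcal M_i$ contains every coordinate projection of~\eqref{eq:split}, and hence the identity. For $i\ne j$, the projection onto $E_j$ lies in $\mathcal M_i\setminus\mathcal M_j$. So the maximal ideals are exactly $\mathcal M_1,\dots,\mathcal M_n$.

If $n=1$, then $E_1\preceq Z_V\preceq E_1^s\preceq E_1$, so $Z_V$ has the primary factorization property. Conversely, if $Z_V$ has it, then $Z_V\preceq Z_{V_i}$ for some $i$, which forces $n=1$.

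\step{Part (d)} We have $E_i\simeq\ell^p(E_i)$ \cite[Remark~2.8]{KL}. By Pe{\l}czy\'nski's decomposition method, $E\preceq E_i$ implies $E\oplus E_i\simeq E_i$, and $E_i\preceq E\preceq E_i$ implies $E\simeq E_i$. The first fact gives $Z_V\simeq E_1\oplus\dots\oplus E_n$. The second, together with (a) applied to projections, shows that $E_i$ is primary. If $Z_V$ is primary, it is isomorphic to some $E_i$, so $n=1$.

Let $G_1\oplus\dots\oplus G_k$ be another decomposition of the stated kind. By the second remark, for each $j$ there are $i$ and $j'$ with $G_j\preceq E_i\preceq G_{j'}$. Then $j'=j$ and $G_j\simeq E_i$. In the same way, each $E_i$ is isomorphic to some $G_j$.
\end{proof}

\section{Spaces with many primary summands}

In this section $X=L^1$ and the signs are constant. We identify $[0,1)$, up to a null set, with the compact space $\Omega$ of digit sequences. The next proposition isolates the atomic part of an operator. The idea comes from N.~Kalton's representation of operators on $L^1$~\cite{Ka}.

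\begin{pro}\label{pro:rigid}
Suppose that $V$ is spanned by matrices of rank one, that $\fA_V=\R\Id$, and that $Z_V\preceq Z_W$, where $W\subset\R_0^{m\times q}$. Then there are $\beta\in\R^{m\times l}$ and a nonzero $q\times q$ matrix $D$ with zero row and column sums such that
\[
\beta v\ne0\quad\text{and}\quad\beta vD\in W\qquad\text{for all }v\in V\setminus\{0\}.
\]
\end{pro}

We use the existence theorem for Young measures. Let $I$ be countable, and let $z_n\colon\Omega\to\R^I$ be measurable, with each coordinate sequence bounded in $L^1$. After passing to a subsequence, there is a measurable family of probability measures $\nu_\omega$ on $\R^I$ such that
\[
\int H(\omega,z_n(\omega))\,d\omega\to\iint H(\omega,z)\,d\nu_\omega(z)\,d\omega.
\]
This holds whenever $H$ is measurable in $\omega$, is a continuous function of finitely many coordinates of $z$, and makes the integrands on the left uniformly integrable. For finite $I$ see \cite[Theorem~6.2]{Pe}. The countable case follows by a diagonal argument and Kolmogorov's extension theorem.

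\begin{proof}
Let $B\colon Z_V\to Z_W$ and $A\colon Z_W\to Z_V$ satisfy $AB=\Id$. For a step set $\Gamma\in\cF_{n-1}$ and $v\in V$ put
\[
(r_n^\Gamma v)(x)=\one_\Gamma(x)v_{x_n},\qquad y_n^\Gamma(\omega)v=B(r_n^\Gamma v)(\omega).
\]
Put $y_n^\Gamma=0$ if $\Gamma\notin\cF_{n-1}$. We give the maps $y_n^\Gamma(\omega)\colon V\to\R^m$ the Hilbert-Schmidt norm. For fixed $\Gamma$, the sequence $(r_n^\Gamma v)_n$ is bounded and orthogonal in $L^2$. So $(y_n^\Gamma)_n$ is weakly null in $L^1$, and hence uniformly integrable.

\step{Step 1. The atoms} Pass to a subsequence along which $(y_n^\Gamma)_\Gamma$ generates a Young measure $(\nu_\omega)$. Write $Y^\Gamma$ for the coordinates, $\E_\omega$ for integration against $\nu_\omega$, and $\|\cdot\|_\omega$ for the norm of $L^2(\nu_\omega)$. For almost every $\omega$, the variables $Y^\Gamma$ are centered and additive in $\Gamma$.

All integrands below are Lipschitz in the $y$-variables. We may therefore let $n_k\to\infty$, then $n_{k-1}\to\infty$, and so on. This replaces $y_{n_1},\dots,y_{n_k}$ by independent copies $Y_1,\dots,Y_k$ of $Y$.

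For all choices of signs, $\|\sum_{t\le k}\pm r^\Gamma_{n_t}v\|_1\le|\Gamma|\sqrt k\,\|v\|$. By Khintchine's inequality,
\[
\int\E_\omega\Bigl(\frac1k\sum_{t\le k}|Y_t^\Gamma|^2\Bigr)^{1/2}d\omega\le C|\Gamma|.
\]
The law of large numbers and Fatou's lemma give $\int\|Y^\Gamma\|_\omega\,d\omega\le C|\Gamma|$. The sums $\sum_{Q\in\cA_k}\|Y^Q\|_\omega$ increase with $k$, so they are bounded for almost every $\omega$. Since step sets are compact and open, $\Gamma\mapsto Y^\Gamma$ extends to a Borel measure on $\Omega$ with values in $L^2(\nu_\omega)$. Its variation $m_\omega$ satisfies
\begin{equation}\label{eq:ac}
\int m_\omega(E)\,d\omega\le C|E|\qquad\text{for all Borel sets }E.
\end{equation}

The atoms of a finite random measure can be listed measurably \cite[Lemma~1.6]{Kb}. So there are measurable maps $\pi_j\colon\Omega_j\to\Omega$, with $\Omega_j\subset\Omega$, such that the points $\pi_j(\omega)$ with $\omega\in\Omega_j$ are the distinct atoms of $m_\omega$. By~\eqref{eq:ac}, preimages of null sets under $\pi_j$ are null. Let $Q_k(x)$ be the element of $\cA_k$ containing $x$. The mass of the vector measure at $\pi_j(\omega)$ is $K^j=\lim_kY^{Q_k(\pi_j(\omega))}$.

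\step{Step 2. Each atom acts by a matrix} Fix $j$, write $\pi=\pi_j$ and $K=K^j$, and let $\pi$ be the identity outside $\Omega_j$. For this step and the next, pass to a further subsequence and add the digit $\pi(\omega)_n$ to the Young measure as a new coordinate $\xi$. The image under $\pi$ of a measure with bounded density is absolutely continuous. Hence $\xi$ is uniformly distributed under almost every $\nu_\omega$. We claim that there are matrices $\beta_\omega=\beta_\omega^j$ with
\begin{equation}\label{eq:atom}
Kv=\beta_\omega v_\xi\quad\text{almost surely, for almost every }\omega\in\Omega_j.
\end{equation}

Let $f$ be an $\cF_d$-measurable $V$-martingale. Write $f_t(x_1,\dots,x_{t-1})\in V$ for its coefficient at level $t-1$. For $k=n_0<n_1<\dots<n_d$ put $\tilde f(x)=f(x_{n_1},\dots,x_{n_d})$. If $Q\in\cA_k$, then $\|\one_Q\tilde f\|_1=|Q|\|f\|_1$ and
\[
B(\one_Q\tilde f)(\omega)=\sum_{t=1}^d\ \sum_{R\in\cA_{n_{t-1}},\,R\subset Q}y_{n_t}^R(\omega)f_{t,R},
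\]
where $f_{t,R}$ is the value of $f_t(x_{n_1},\dots,x_{n_{t-1}})$ on $R$.

Take $Q=Q_k(\pi(\omega))$ and replace each $f_{t,R}$ by the value at $x=\pi(\omega)$. Only the terms with $\pi(\omega)\notin R$ change. As $n_t\to\infty$, the integral over $\Omega_j$ of the $t$-th error therefore has upper limit at most
\[
C_f\int_{\Omega_j}m_\omega\bigl(Q_k(\pi(\omega))\setminus\{\pi(\omega)\}\bigr)\,d\omega.
\]
This tends to zero as $k\to\infty$. Letting $n_d,\dots,n_1$ and finally $k$ tend to infinity, we obtain
\begin{equation}\label{eq:limit}
\int_{\Omega_j}\E_\omega\Bigl|\sum_{t=1}^dK_tf_t(\xi_1,\dots,\xi_{t-1})\Bigr|\,d\omega\le\|B\|\|f\|_1,
\end{equation}
where the pairs $(K_t,\xi_t)$ are independent copies of $(K,\xi)$.

Let $L_\omega v\in\R_0^{m\times q}$ have the columns $\E_\omega(Kv\mid\xi=i)$. Conditioning on all $\xi_t$ in~\eqref{eq:limit} gives $\int_{\Omega_j}\|J_{L_\omega}f\|_1\,d\omega\le\|B\|\|f\|_1$. We have $V_0=V$. By Theorem~\ref{thm:janson}(b), each integral $\int_EL_\omega\,d\omega$ with $E\subset\Omega_j$ is multiplication by a matrix. Such maps form a linear space. Hence $L_\omega v=\beta_\omega v$ almost everywhere, with $\beta_\omega$ measurable.

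Put $K'v=Kv-\beta_\omega v_\xi$. Then \eqref{eq:limit} holds for $K'$ with constant $2\|B\|$. Let $v=ab^t\in V$ and $\rho_n$ be as in~\eqref{eq:riesz}, and take $f=(\rho_d-1)a$. Given all $\xi_t$, the terms $\rho_{t-1}(\xi_1,\dots,\xi_{t-1})K_t'v$ are independent and centered. So the conditional mean length of their sum is at least that of any one term. Letting $d\to\infty$, we get for each $i$
\[
\int_{\Omega_j}\E_\omega\bigl(|K'v|\bigm|\xi=i\bigr)\,d\omega\cdot\int\sup_t\rho_{t-1}\one_{\{x_t=i\}}\,dx\le4\|B\|.
\]
Stopping when $\rho_n$ first exceeds a given level shows that the second factor is at least $q^{-1}\int\sup_n\rho_n=\infty$. Hence $K'v=0$. Such matrices $v$ span $V$, and \eqref{eq:atom} follows.

\step{Step 3. The matrix $D$} Let $\beta$ lie in the essential range of $\omega\mapsto\beta^j_\omega$. We show that $\beta VD\subset W$ for some nonzero $D$ with zero row and column sums. Suppose not. Then
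\begin{equation}\label{eq:coercive}
\|D\|^2\le C\sum_e\operatorname{dist}(\beta eD,W)^2
\end{equation}
for all such $D$, where $e$ runs through an orthonormal basis of $V$.

Let $\eps>0$. By~\eqref{eq:atom}, there is $Q\in\cA$ such that $\sum_e\E_\omega|Y^Qe-\beta e_\xi|<\eps$ on a set of positive measure. By martingale convergence, this function has average less than $\eps$ over some $Q'\in\cA$. Take $n$ large, restrict $\pi(\omega)_n$ and $y_n^Qe$ to $Q'$, and rescale $Q'$ to $\Omega$. We obtain a function $\chi\colon\Omega\to\{1,\dots,q\}$ whose law is within $\eps$ of the uniform law. We also obtain functions $z_e$ with all coefficients in $W$ and $\|\beta e_\chi-z_e\|_1\le\eps$.

Let $p=(\one_{\{\chi=i\}})_{i\le q}$, so that $e_\chi=ep$. The coefficients $p_P$ have zero row and column sums, and those of $\beta ep$ are $\beta ep_P$. Let $J$ be the Janson operator of the orthogonal projection onto $W^\perp$, defined to vanish on constants. By~\eqref{eq:coercive},
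\[
\|p-\E_0p\|_2^2\le C\sum_e\|J(\beta ep)\|_2^2.
\]
By Lemma~\ref{lem:bg} and Doob's inequalities, $J$ is of weak type $(1,1)$ and is bounded on $L^4$. So $J(\beta ep)=J(\beta ep-z_e)$ is $O(\eps)$ in weak $L^1$ and $O(1)$ in $L^4$. As $\eps\to0$, the right side tends to $0$, while the left side tends to $1-1/q$. This is a contradiction.

\step{Step 4. Injectivity} It remains to show that, for some $j$, the map $v\mapsto\beta_\omega^jv$ is injective on $V$ for a set of $\omega$ of positive measure. If this fails, we can choose unit vectors in the kernels measurably. So it suffices to find $c>0$ such that
\begin{equation}\label{eq:lower}
I(v):=\sum_j\int_{\Omega_j}\|\beta_\omega^j\,v(\pi_j(\omega),\omega)\|\,d\omega\ge c
\end{equation}
for every Borel map $v$ from $\Omega\times\Omega$ into the unit sphere of $V$. By~\eqref{eq:atom}, $\|\beta^j_\omega u\|=\|K^ju\|_\omega$ for $u\in V$. Thus $I$ is continuous on $L^1(dm_\omega(x)\,d\omega)$. We may therefore assume that $v$ has a constant value $v_{QQ'}$ on each $Q\times Q'$ with $Q,Q'\in\cA_{k_0}$.

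Let $k\ge k_0$, and let $\cP$ be a partition into step sets that refines $\cA_k$. Put
\[
\Sigma_n(\cP)=\int\Bigl(\sum_{\Gamma\in\cP}|y_n^\Gamma(\omega)v(\Gamma,\omega)|^2\Bigr)^{1/2}d\omega.
\]
Apply Jensen's inequality, and split the vector measure of Step 1 into its atomic and diffuse parts. If $m'_\omega$ denotes the diffuse part of $m_\omega$, we find
\[
\lim_n\Sigma_n(\cP)\le I(v)+\eta_k,\qquad
\eta_k=\int\Bigl(m_\omega(\Omega)\max_{Q\in\cA_k}m'_\omega(Q)\Bigr)^{1/2}d\omega\to0.
\]
Put $n_t=t$ for $t\le k$. Choose $n_{k+1}<n_{k+2}<\dots$ so that $\Sigma_{n_{t+1}}(\cP_t)\le I(v)+\eta_k+1/(t+1)$, where $\cP_t$ is the partition generated by the digits $x_{n_1},\dots,x_{n_t}$. The substitution $B_0f(x)=f(x_{n_1},x_{n_2},\dots)$ comes from a faithful system. Let $A_0$ be the other operator of that system.

The operators $T^{QQ'}=A_0A\Theta_{Q'}B\Theta_QB_0$, with $Q,Q'\in\cA_{k_0}$, add up to the identity plus an operator of finite rank. By Lemma~\ref{lem:null}, $\Lambda_\cU$ vanishes on operators of finite rank. By Theorem~\ref{thm:reduction}, each $\Lambda_\cU(T^{QQ'})$ is scalar, so it can be evaluated on any unit vector. Consequently
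\[
1=\sum_{Q,Q'}\ip{v_{QQ'}}{\Lambda_\cU(T^{QQ'})v_{QQ'}}
=\lim_{t\to\cU}\sum_e\sum_{\Gamma\in\cP_t}\int\ip{r^\Gamma_{n_{t+1}}e}{Ag_{\Gamma,e}},
\]
where
\[
g_{\Gamma,e}=(\Id-\E_{k_0})\bigl[\ip{v(\Gamma,\cdot)}e\,y^\Gamma_{n_{t+1}}v(\Gamma,\cdot)\bigr]\in Z_W.
\]
Average over independent signs attached to the sets $\Gamma$. For each $e$, this bounds the inner sum by
\[
\sqrt q\,\|A\|\,\Bigl\|\Bigl(\sum_\Gamma|g_{\Gamma,e}|^2\Bigr)^{1/2}\Bigr\|_1\le2\sqrt q\,\|A\|\,\Sigma_{n_{t+1}}(\cP_t).
\]
Thus $1\le2r\sqrt q\,\|A\|(I(v)+\eta_k)$. Letting $k\to\infty$ proves~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
For $0\ne y\in\R^2$, a matrix $ay^t$ lies in $\cH_k$ exactly when $a_iy_2=a_{i+1}y_1$ for all $i<k$. This means that $a$ is a multiple of
\[
a^{(k)}(y)=(y_1^{k-1},y_1^{k-2}y_2,\dots,y_2^{k-1})^t.
\]
The matrices $a^{(k)}(y)y^t$ span $\cH_k$, which has dimension $k+1$.

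Suppose that $\beta\cH_kD'\subset\cH_{k'}$ for an invertible $2\times2$ matrix $D'$. Put $z=(D')^ty$. The entries $p_i$ of $\beta a^{(k)}(y)$ are forms of degree $k-1$ satisfying $p_iz_2=p_{i+1}z_1$. So $z_1^{k'-1}$ divides $p_1$, and $p_1$ determines all the $p_i$. If $k<k'$, this forces $\beta=0$. If $k=k'$ and $D'=\Id$, it forces $\beta$ to be scalar. By Theorem~\ref{thm:janson}(b), the latter fact gives $\fA_{W_k}=\R\Id$. By Theorem~\ref{thm:primary}, $Z_{W_k}$ is primary.

Now let $k\ge2$ and $Z_{W_k}\preceq Z_{W_{k'}}$. Take $\beta$ and $D$ from Proposition~\ref{pro:rigid}. Then $UD=D'U$ for a nonzero $2\times2$ matrix $D'$, and $\beta\cH_kD'\subset\cH_{k'}$.

Suppose that $D'=wy^t$ has rank one. Since $\cH_kw=\R^k$, the range of $\beta$ lies in $\R a^{(k')}(y)$. Then $\dim\beta\cH_k\le2<k+1$, contrary to injectivity. So $D'$ is invertible, and injectivity gives $k\le k'$. As $\beta\ne0$, we conclude that $k=k'$.

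For the last assertion, let $V=W_2\oplus\dots\oplus W_{n+1}$, with the summands placed in disjoint sets of rows, and apply Theorem~\ref{thm:primary}(c).
\end{proof}

\end{document}
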